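\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{Best versus Random Intersections of Rotations of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the intersection of $t$ rotations of a symmetric convex body in $\R^n$ be, and do random rotations come close to the best ones? We answer this for every $t$. The intersection of $(1+\eps)t$ random rotations has radius at most $C\eps^{-2}$ times the least radius, and even the least mean-width, attainable with $t$ rotations. The constant depends on neither $t$ nor $n$, and $t$ random rotations do not suffice. Up to the same kind of adjustment, the least radius is that of a random section of dimension $n/t$. Thus the global--local correspondence of Milman and Schechtman holds for radii uniformly in the number of rotations.
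\end{abstract}

\section{Introduction}

Let $\R^n$ carry its Euclidean norm $|\cdot|$, with unit ball $B_2^n$ and uniform probability measure $\sigma$ on the sphere $S^{n-1}$. A \emph{symmetric convex body} is a compact convex set $K=-K$ with non-empty interior. Its norm is $\|\cdot\|_K$, its support function is $h_K$, and its radius and half mean-width are
\[
R(K):=\max_{x\in K}|x| ~,\qquad M^*(K):=\int_{S^{n-1}}h_K\,d\sigma\le R(K) ~.
\]
A \emph{rotation} is any element of $O(n)$, and $U_1,U_2,\ldots$ are independent Haar-distributed rotations. We write $g$ for a standard Gaussian vector in $\R^n$ and $\gamma$ for its law. The letters $C,c,C_1,\ldots$ stand for positive universal constants, not necessarily the same at each appearance.

For an integer $t\ge1$, set
\[
r_t(K):=\min_{V_i\in O(n)}R\Big(\bigcap_{i=1}^tV_iK\Big) ~,\qquad
w_t(K):=\min_{V_i\in O(n)}M^*\Big(\bigcap_{i=1}^tV_iK\Big)\le r_t(K) ~.
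\]
The study of $r_t(K)$ goes back to V.~Milman and Schechtman \cite{MS} and to Giannopoulos and V.~Milman \cite{GM}, who asked how small it can be. Two principles of the asymptotic theory suggest an answer. One is that a random choice should be essentially as good as the best choice \cite{MilmanICM}. The other is that a ``global'' statement about $t$ rotations should match a ``local'' statement about sections of dimension $n/t$ \cite{MS}. Both are well understood when the aim is a \emph{two-sided} approximation of a Euclidean ball \cite{MS,LMS}. There everything is governed by the Lipschitz constant of $\|\cdot\|_K$, through concentration of measure.

A bound on the radius is one-sided, and says nothing about this Lipschitz constant. The body may be arbitrarily thin in some directions and arbitrarily long in others, and well-chosen rotations might conceivably exploit this. Much is known for a fixed number of rotations and for sections of proportional dimension; see \cite{GM,GMT,Vershynin,LPT}. However, the estimates known to us lose factors that grow with $t$, or with the ratio of $n$ to the dimension of the section.

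\medskip

We show that both principles hold with constants independent of $t$.

\begin{thm}\label{thm:main}
Let $K\subset\R^n$ be a symmetric convex body, let $t\ge1$ and $\eps\in(0,1]$, and assume that $n\ge C\eps^{-3}$.
\begin{enumerate}
\item If $m\ge(1+\eps)t$, then with probability at least $1-\exp(-c\eps n)$:
\[
R\Big(\bigcap_{i=1}^mU_iK\Big)\le\frac{C}{\eps^2}\,w_t(K)\le\frac{C}{\eps^2}\,r_t(K) ~.
\]
\item If $m\ge C\eps^{-2}\log(2/\eps)\,t$ and $t\le\exp(c\eps^2n)$, then with probability at least $1-\exp(-n)$:
\[
R\Big(\bigcap_{i=1}^mU_iK\Big)\le(1+\eps)\,w_t(K) ~.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:local}
Let $K\subset\R^n$ be a symmetric convex body, let $\eps\in(0,1]$, and let $E$ be a uniformly distributed subspace of dimension $k\ge 1$.
\begin{enumerate}
\item If $k\le(1-\eps)n/t$, then with probability at least $1-C\exp(-c\eps^2n/t)$:
\[
R(K\cap E)\le\frac{12}{\eps}\,w_t(K) ~.
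\]
\item Conversely, assume that $k\ge C\eps^{-2}$, $n\ge C\eps^{-3}$ and $\P(R(K\cap E)\le D)\ge1/2$. If $m\ge(1+\eps)n/k$, then with probability at least $1-\exp(-c\eps n)$:
\[
R\Big(\bigcap_{i=1}^mU_iK\Big)\le C\eps^{-5/2}D ~.
\]
\end{enumerate}
\end{thm}

\begin{rem}
One cannot take $m=t$ in Theorem \ref{thm:main}. Let $t=n$ and $K=\{|x_1|\le1\}\cap nB_2^n$, so that $r_n(K)\le\sqrt n$. Let $d_i$ be the distance of $U_ie_1$ from the span of the other $n-1$ vectors $U_je_1$. The vertices of the parallelepiped $\{x;\ |\ip{x,U_ie_1}|\le1\ \forall i\le n\}$ have mean squared norm $\sum d_i^{-2}\ge n^2/\sum d_i^2$, and $\E\sum d_i^2=1$. So $R(\bigcap_{i\le n}U_iK)\ge n/\sqrt{10}$ with probability at least $9/10$.

The thresholds $n/t$ and $n/k$ in Theorem \ref{thm:local} are exact as well, as one sees from long truncations of the cylinder $B_2^{n/t}\times\R^{n-n/t}$. We do not claim that the powers of $\eps$ are optimal.
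\end{rem}

\begin{rem}
Symmetry is needed. For $K=De_1+(D+1/D)B_2^n$ with $D\ge1$ we have $R(K\cap-K)\le\sqrt3$. Yet the radius of $\bigcap_{i\le n}U_iK$ almost surely tends to infinity with $D$.
\end{rem}

The polar of an intersection is a convex hull, which may be $t$ times larger than the corresponding Minkowski average. For random rotations this factor is not lost:

\begin{cor}\label{cor:average}
Let $K\subset\R^n$ be a symmetric convex body, $n\ge3$ and $1\le t\le n$. With probability at least $1-\exp(-n)$:
\[
\frac1{4t}\sum_{i=1}^{4t}\|U_ix\|_K\ge\frac{c\,|x|}{w_t(K)}\qquad\forall x\in\R^n ~.
\]
In particular, if the convex hull of some $t\le n$ rotations of a symmetric convex body contains $B_2^n$, then with this probability the Minkowski average of $4t$ random rotations of it contains $cB_2^n$.
\end{cor}

For $t=1$ these statements are forms of the classical low $M^*$-estimate, for which the local version is known with the better factor $\eps^{-1/2}$ \cite{Gordon88}. That the existence of a bounded section forces random sections and random intersections to be bounded was discovered by Giannopoulos, V.~Milman and Tsolomitis \cite{GMT} and by Vershynin \cite{Vershynin}, and sharpened in \cite{LPT}. Klartag and Vershynin \cite{KV} connected radii of low-dimensional sections with small-ball probabilities, at the scale given by the mean of the norm.

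Our proof has two steps. First, if $t$ rotations of $K$ have a small intersection, then $\gamma(sK)$ grows almost as fast as $s^{n/t}$ at \emph{every} small scale $s$. This step belongs to the circle of ideas around Royen's Gaussian correlation inequality \cite{Royen}. The closest work is the recent preprint \cite{Minorants} on convex-order minorants, which develops a calculus of ``Gaussian codimension'' including a rule for intersections. Proposition \ref{prop:fixed} below is an inequality of that kind, and we claim no priority for it. We prove the form that we need in full, by a dual version of the idea of a common minorant, using a martingale coupling in the spirit of \cite{EMZ}.

The second step turns this growth into a bound on the radius of a random intersection, as soon as the sum of the growth exponents slightly exceeds $n$. A union bound over a net costs a factor $C^n$, and hence a factor exponential in $1/\eps$ in the radius. We show instead that a smoothed volume of the random intersection is within a dimension-free factor of its mean. A long vector in the intersection would carry this volume to a distant spherical shell, which a first-moment estimate forbids.

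\section{Key Propositions}

We attach two quantities to a symmetric convex body $L\subset\R^n$:
\[
\kappa(L):=n-\E\big(|g|^2\,\big|\,g\in L\big) ~,\qquad\delta(L):=\E\dist^2(g,L) ~.
\]
Differentiating $\gamma(sL)=(2\pi)^{-n/2}s^n\int_Le^{-s^2|x|^2/2}dx$ in $s$ shows that $\kappa$ is a growth exponent:
\begin{equation}\label{eq:growth}
\log\frac{\gamma(s_2L)}{\gamma(s_1L)}=\int_{s_1}^{s_2}\kappa(sL)\,\frac{ds}{s}\qquad\forall\,0<s_1\le s_2 ~.
\end{equation}
The two steps described above are the following propositions.

\begin{prop}\label{prop:fixed}
Let $L_1,\ldots,L_t\subset\R^n$ be symmetric convex bodies and $L=\bigcap_iL_i$. Then:
\[
\sqrt n\,M^*(L)\ge n-\sum_{i=1}^t\kappa(L_i)\qquad\text{and}\qquad2\sqrt n\,M^*(L)\ge n-\sum_{i=1}^t\delta(L_i) ~.
\]
\end{prop}

\begin{prop}\label{prop:random}
Let $K\subset\R^n$ be a symmetric convex body, $n\ge3$. Let $a,b,\rho,\tau>0$, $\lambda\ge1$, $\xi\in(0,2]$ and $2\le m\le\exp(\xi^2n/2)$. Put
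\[
\beta:=\frac{\gamma\big((a+b)(\lambda^2+\rho^2)^{-1/2}K\big)}{\gamma\big(a(1+\rho^2)^{-1/2}K\big)} ~,\qquad
R_0:=\frac{(\lambda+\lambda/n+1)(1+\xi)\sqrt n}{b} ~.
\]
Then:
\[
\P\Big(R\Big(\bigcap_{i=1}^mU_iK\Big)\ge R_0\Big)^2\le45\,n\,\exp\Big(\tau n+\frac{54}{\tau\rho^2}\Big)\,\lambda^n\beta^m ~.
\]
\end{prop}

Call $T:\R^n\to\R^n$ \emph{admissible} if it is $1$-Lipschitz and is the gradient of an even convex function. Such a map is odd, its differential satisfies $0\le DT\le I$ almost everywhere, and
\begin{equation}\label{eq:cocoercive}
|T(x)|^2\le\ip{x,T(x)}\qquad\forall x\in\R^n ~.
\end{equation}
Indeed, for smooth $T$ we have $T(x)=Mx$ with $0\le M=\int_0^1DT(sx)\,ds\le I$, and the general case follows by mollification. Using Gaussian integration by parts, we set
\[
d(T):=\E\ip{g,g-T(g)}=\E\tr(I-DT(g)) ~.
\]

\begin{lem}\label{lem:maps}
For any symmetric convex body $L$, there are admissible maps $T:\R^n\to L$ and $P:\R^n\to2L$ with $d(T)\le\kappa(L)$ and $d(P)\le\delta(L)$. Moreover, $\delta(L)\le\kappa(L)$.
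\end{lem}
\begin{proof}
Let $T$ be the Brenier map from $\gamma$ to $\gamma$ conditioned on $L$. It is odd by uniqueness, and $1$-Lipschitz by Caffarelli's contraction theorem \cite{Caffarelli}. By (\ref{eq:cocoercive}),
\[
\dist^2(x,L)\le|x-T(x)|^2\le\ip{x,x-T(x)}\le|x|^2-|T(x)|^2 ~,
\]
and integration gives $\delta(L)\le d(T)\le\kappa(L)$.

Let $P$ be the nearest-point projection onto $2L$. It is $1$-Lipschitz and is the gradient of $\max_{z\in2L}(\ip{x,z}-|z|^2/2)$, so it is admissible. For $y=x-P(x)$ we have $\ip{x,y}=|y|^2+2h_L(y)$. Hence for every $z\in L$:
\[
|x-z|^2\ge2\ip{x-z,y}-|y|^2\ge2\ip{x,y}-2h_L(y)-|y|^2=\ip{x,y} ~.
\]
Minimizing over $z$ and integrating yields $d(P)\le\delta(L)$.
\end{proof}

The next lemma rests on a case of Rotfel'd's trace inequality \cite{Rotfeld}, whose short proof we include. Here $\|\cdot\|_1$ is the sum of the singular values.

\begin{lem}\label{lem:matrix}
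Let $\Gamma_1,\ldots,\Gamma_t$ be symmetric $n\times n$ matrices with $0\le\Gamma_i\le I$, and let $A_1,\ldots,A_t$ be any matrices with $\sum_iA_i=I$. Then:
\[
\sum_i\|\Gamma_iA_i\|_1\ge n-\sum_i\tr(I-\Gamma_i) ~.
\]
\end{lem}
\begin{proof}
By continuity we may take the $\Gamma_i$ invertible. Set $X_i=\Gamma_i^{-2}-I\ge0$, $X=\sum_iX_i$ and $\Gamma=(I+X)^{-1/2}$. Since $\Gamma^2\le\Gamma_i^2$, the matrix $\Gamma\Gamma_i^{-1}$ is a contraction, and so
\[
\tr\Gamma=\sum_i\tr(\Gamma\Gamma_i^{-1}\,\Gamma_iA_i)\le\sum_i\|\Gamma_iA_i\|_1 ~.
\]
For $u>0$ we have
\[
\tr\big(X(uI+X)^{-1}\big)=\sum_i\tr\big(X_i(uI+X)^{-1}\big)\le\sum_i\tr\big(X_i(uI+X_i)^{-1}\big) ~.
\]
Integrate this with $u=1+v^2$, using
\[
1-(1+x)^{-1/2}=\frac2\pi\int_0^\infty\frac{x}{1+v^2+x}\,\frac{dv}{1+v^2} ~.
\]
The result is $\tr(I-\Gamma)\le\sum_i\tr(I-\Gamma_i)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
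We will show that for any admissible maps $T_i:\R^n\to L_i$,
\begin{equation}\label{eq:fixed}
\E h_L(g)\ge n-\sum_id(T_i) ~.
\end{equation}
Since $\E h_L(g)\le\sqrt nM^*(L)$, both assertions then follow from Lemma \ref{lem:maps}; for the second one, apply (\ref{eq:fixed}) to the bodies $2L_i$.

By duality, $h_L(x)=\min\{\sum_ih_{L_i}(y_i);\ \sum_iy_i=x\}$. A Borel choice of minimizer gives random vectors $Y_i$, which are functions of $g$, with
\[
\sum_iY_i=g ~,\qquad\sum_ih_{L_i}(Y_i)=h_L(g) ~.
\]
They are square-integrable, because $h_{L_i}(Y_i)\le h_L(g)$ and $h_{L_i}$ is a norm.

Fix $N$, and write $g=\Delta_1+\cdots+\Delta_N$ with independent centered Gaussian vectors $\Delta_j$ of covariance $I/N$. Let $\mathcal F_j$ be generated by $\Delta_1,\ldots,\Delta_j$, and define
\[
A_{ij}:=N\,\E\big(Y_i\Delta_j^T\,\big|\,\mathcal F_{j-1}\big) ~,\qquad
D_{ij}(x):=\E\,DT_i(x+\Delta_j+\cdots+\Delta_N) ~.
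\]
Then $\sum_iA_{ij}=I$ and $0\le D_{ij}(x)\le I$. Starting from $S_{i0}=0$, define recursively
\[
\Gamma_{ij}:=D_{ij}(S_{i,j-1}) ~,\qquad S_{ij}:=S_{i,j-1}+O_{ij}\Delta_j ~,
\]
where $O_{ij}$ is an $\mathcal F_{j-1}$-measurable orthogonal matrix, given by polar decomposition, such that
\[
\tr(A_{ij}^T\Gamma_{ij}O_{ij})=\|\Gamma_{ij}A_{ij}\|_1 ~.
\]

For each fixed $i$, the sequence $(O_{ij}\Delta_j)_j$ has the same law as $(\Delta_j)_j$. So $(S_{ij})_j$ is distributed as a standard Brownian motion $W$ sampled at the times $j/N$. Since $\E T_i(W_1)=0$, the Clark--Ocone formula reads
\[
T_i(W_1)=\int_0^1\E\big(DT_i(W_1)\,\big|\,W_s\big)\,dW_s ~.
\]
The integrand is bounded and continuous in $L^2$, so the left Riemann sums converge in $L^2$. In our notation this says that
\[
\E\Big|T_i(S_{iN})-\sum_{j=1}^N\Gamma_{ij}O_{ij}\Delta_j\Big|^2\longrightarrow0\qquad\text{as }N\to\infty ~.
\]
Now use $T_i(S_{iN})\in L_i$, and condition the $j$-th term on $\mathcal F_{j-1}$:
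\[
\E h_{L_i}(Y_i)\ge\E\ip{Y_i,T_i(S_{iN})}=\sum_j\E\ip{Y_i,\Gamma_{ij}O_{ij}\Delta_j}+o(1)=\frac1N\sum_j\E\|\Gamma_{ij}A_{ij}\|_1+o(1) ~.
\]
Sum over $i$ and apply Lemma \ref{lem:matrix} for each $j$. As $\E\tr(I-\Gamma_{ij})=d(T_i)$, we obtain (\ref{eq:fixed}) in the limit $N\to\infty$.
\end{proof}

We turn to random rotations. The group $SO(n)$, with the Riemannian metric induced by the Hilbert--Schmidt norm, has Ricci curvature $(n-2)/4$, and so do its Cartesian powers. The Bakry--\'Emery criterion and Herbst's argument therefore give the following (see \cite[Chapter 5]{Meckes}).

\begin{thm*}[Concentration on the orthogonal group]
Let $n\ge3$, and let $F$ be a smooth function with $|\nabla F|\le\Lambda$ on a connected component of $O(n)^m$, equipped with its uniform probability measure. Then:
\begin{equation}\label{eq:herbst}
\E\exp\big(s(F-\E F)\big)\le\exp\Big(\frac{2s^2\Lambda^2}{n-2}\Big)\qquad\forall s\in\R ~.
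\end{equation}
\end{thm*}

Given $K$ and $\rho>0$, define the smoothed indicators
\[
f_a(z):=\P(z+\rho g\in aK) ~,\qquad a>0 ~.
\]
They are smooth, positive, even and log-concave. The next lemma is the heart of the second step. Its bound depends on neither $n$ nor $m$.

\begin{lem}\label{lem:moment}
Let $n\ge3$, $0<r\le3\sqrt n$ and $\tau>0$, and set
\[
Z:=\int_{rB_2^n}e^{-\tau n|z|^2/r^2}\prod_{i=1}^mf_a(U_iz)\,dz ~.
\]
Then $\E Z\cdot\E Z^{-1}\le\exp(54/(\tau\rho^2))$.
\end{lem}
\begin{proof}
Let $\psi=-\log f_a$. The function $e^{|z|^2/(2\rho^2)}f_a(z)$ is a Laplace transform of a positive measure, hence log-convex. So $0\le D^2\psi\le\rho^{-2}I$, and $\rho^2\nabla\psi$ is admissible.

Fix $U_1,\ldots,U_m$, and let $\mu$ be the probability measure on $rB_2^n$ whose density is the integrand divided by $Z$. It is even, and its potential has Hessian at least $(2\tau n/r^2)I$. By the Brascamp--Lieb variance inequality \cite{BL}, its covariance matrix is at most $\frac{r^2}{2\tau n}I$.

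The weight $\omega(z)=e^{-\tau n|z|^2/r^2}1_{\{|z|\le r\}}$ is radially non-increasing. Thus for $0<s\le1$,
\[
\int\omega(z)\prod_if_a(sU_iz)\,dz\le\int\omega(sz)\prod_if_a(sU_iz)\,dz=s^{-n}Z ~,
\]
with equality at $s=1$. Comparing derivatives at $s=1$ and using (\ref{eq:cocoercive}), we get
\[
\rho^2\sum_i\int|\nabla\psi(U_iz)|^2d\mu(z)\le\sum_i\int\ip{\nabla\psi(U_iz),U_iz}d\mu(z)\le n ~.
\]
Let $B_1,\ldots,B_m$ be skew-symmetric with $\sum_i\|B_i\|_{HS}^2=1$. The derivative of $\log Z$ along the curve $(e^{sB_i}U_i)_i$ at $s=0$ is $-\sum_i\int\ip{\nabla\psi(U_iz),B_iU_iz}d\mu$. By Cauchy--Schwarz, its square is at most
\[
\frac n{\rho^2}\sum_i\int|B_iU_iz|^2d\mu\le\frac n{\rho^2}\cdot\frac{r^2}{2\tau n}\le\frac{9n}{2\tau\rho^2}=:\Lambda^2 ~.
\]
Apply (\ref{eq:herbst}) to $F=\log Z$ with $s=\pm1$. On each component of $O(n)^m$ we find
\[
\E Z\cdot\E Z^{-1}\le\exp\Big(\frac{4\Lambda^2}{n-2}\Big)\le\exp\Big(\frac{54}{\tau\rho^2}\Big) ~.
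\]
Finally, on each component the vectors $U_iz$ are independent and uniform on $|z|S^{n-1}$. So the mean of $Z$ is the same on all components, and the bound holds on $O(n)^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
We may work with $Q=\bigcap_{i\le m}U_i^{-1}K$, which has the same law as $\bigcap_{i\le m}U_iK$.

We first select a radius. The spherical means $\bar f_a(r)=\int f_a(r\theta)\,d\sigma(\theta)$ are non-increasing in $r$, and $\E f_a(sg)=\gamma(a(s^2+\rho^2)^{-1/2}K)$. Thus
\[
\E\bar f_{a+b}(\lambda|g|)=\beta\,\E\bar f_a(|g|) ~.
\]
Put $r_0=(1+\xi)\sqrt n$. By Gaussian concentration, $\P(|g|>r_0)\le e^{-\xi^2n/2}\le1/m$. Since $\bar f_a$ is non-increasing,
\[
\E\big(\bar f_a(|g|)1_{\{|g|\le r_0\}}\big)\ge(1-1/m)\,\E\bar f_a(|g|) ~.
\]
Comparing the last two displays, we find a (non-random) $r\in(0,r_0]$ with
\begin{equation}\label{eq:radius}
\bar f_{a+b}(\lambda r)\le\frac{\beta}{1-1/m}\,\bar f_a(r) ~.
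\end{equation}

Let $Z$ be as in Lemma \ref{lem:moment} for this $r$, and define
\[
\Omega:=\{y;\ \lambda r\le|y|\le\lambda r(1+1/n)\} ~,\qquad Z':=\int_\Omega\prod_{i=1}^mf_{a+b}(U_iy)\,dy ~.
\]
If $v_n$ is the volume of $B_2^n$, then independence and monotonicity give
\[
\E Z\ge e^{-\tau n}v_nr^n\bar f_a(r)^m ~,\qquad\E Z'\le2v_n(\lambda r)^n\bar f_{a+b}(\lambda r)^m ~.
\]
By (\ref{eq:radius}) and $(1-1/m)^{-m}\le e^2$, it follows that
\begin{equation}\label{eq:means}
\E Z'\le15\,e^{\tau n}\lambda^n\beta^m\,\E Z ~.
\end{equation}

Now suppose that $R(Q)\ge R_0$, and put $\ell=(\lambda+\lambda/n+1)r\le bR_0$. There is a unit vector $u$ with $su\in bQ$ for all $s\in[0,\ell]$. Since $aK+bK=(a+b)K$,
\[
f_{a+b}(U_i(z+su))\ge f_a(U_iz)\qquad\forall z\in\R^n,\ s\in[0,\ell],\ i\le m ~.
\]
For $z\in rB_2^n$, the function $s\mapsto|z+su|$ is $1$-Lipschitz. It is at most $\lambda r$ at $s=0$, and at least $\lambda r(1+1/n)$ at $s=\ell$. Hence $z+su\in\Omega$ for a set of $s\in[0,\ell]$ of length at least $\lambda r/n$. By Fubini's theorem,
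\[
\ell Z'\ge\int_0^\ell\int_{rB_2^n}1_\Omega(z+su)\prod_if_a(U_iz)\,dz\,ds\ge\frac{\lambda r}{n}Z ~.
\]
As $\ell\le3\lambda r$, the event $R(Q)\ge R_0$ forces $3nZ'/Z\ge1$. By the inequalities of Markov and Cauchy--Schwarz,
\[
\P(R(Q)\ge R_0)^2\le\Big(\E\sqrt{3nZ'/Z}\Big)^2\le3n\,\E Z'\cdot\E Z^{-1} ~.
\]
It remains to insert (\ref{eq:means}) and Lemma \ref{lem:moment}.
\end{proof}

\section{Remaining Details}

What is left is mostly a choice of parameters. One choice is used twice, so we record it separately.

\begin{lem}\label{lem:threshold}
Let $\eps\in(0,1]$, $n\ge C\eps^{-3}$ and $2\le m\le e^{2n}$. Assume that $m\,\kappa(sK)\ge(1+\eps)n$ for all $s\in(0,s_0]$. Then with probability at least $1-\exp(-\eps n/8)$:
\[
R\Big(\bigcap_{i=1}^mU_iK\Big)\le\frac{C\sqrt n}{\eps s_0} ~.
\]
\end{lem}
\begin{proof}
In Proposition \ref{prop:random} take $\lambda=\xi=2$, $\tau=\rho^2=\eps/20$, $a=s_0$ and $b=\tau s_0$. Then $R_0\le C\sqrt n/(\eps s_0)$, and $\beta=\gamma(s_1K)/\gamma(s_2K)$ with $s_2\le s_0$ and $\log(s_2/s_1)\ge\log2-3\tau/2$. By (\ref{eq:growth}),
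\[
e^{\tau n}2^n\beta^m\le\exp(4\tau n-\eps n\log2)\le\exp(-0.49\,\eps n) ~.
\]
Since $n\ge C\eps^{-3}$, the remaining factor $45n\exp(54/\tau^2)$ is at most $\exp(0.2\,\eps n)$.
\end{proof}

When $w_t(K)$ appears in a statement, we rescale $K$ so that $w_t(K)=\sqrt n$. Apply Proposition \ref{prop:fixed} to $L_i=sV_iK$, with $V_i$ the minimizing rotations. As $\kappa$ and $\delta$ are rotation invariant, we obtain
\begin{equation}\label{eq:input}
\kappa(sK)\ge(1-s)\frac nt\qquad\text{and}\qquad\delta(sK)\ge(1-2s)\frac nt\qquad\forall s>0 ~.
\end{equation}
Adding rotations only shrinks the intersection, so we always take $m$ to be the least integer allowed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\hfill
\begin{enumerate}
\item Here $2\le m\le2t$. For $s\le\eps/4$, (\ref{eq:input}) gives
\[
m\,\kappa(sK)\ge(1+\eps)(1-\eps/4)n\ge(1+\eps/2)n ~.
\]
If $t\le e^n$, the assertion follows from Lemma \ref{lem:threshold}, with $\eps/2$ in place of $\eps$.

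Suppose that $t>e^n$. The inradius of $K$ is at most $w_t(K)=\sqrt n$, so $K\subset\{x;\ |\ip{x,u}|\le\sqrt n\}$ for some unit vector $u$. For a fixed unit vector $x$ and $n\ge C$,
\[
\P(|\ip{U_iu,x}|\ge1/4)\ge c\,(3/4)^{n/2}\ge e^{-n/2} ~.
\]
Take a $(1/8)$-net of $S^{n-1}$ with at most $17^n$ points. Outside an event of probability $17^n\exp(-e^{n/2})\le e^{-n}$, every unit vector $x$ satisfies $\max_{i\le m}|\ip{U_iu,x}|\ge1/8$. The intersection then has radius at most $8\sqrt n$.

\item In Proposition \ref{prop:random} take
\[
\xi=\eps/20 ~,\quad\lambda=2/\xi ~,\quad a=\sqrt2 ~,\quad b=(1-2\xi)\lambda ~,\quad\rho=\tau=1 ~.
\]
The assumptions on $t$ and $n$ ensure that $m\le\exp(\xi^2n/2)$ and $1/n\le\xi/2$. In particular,
\[
R_0\le\frac{(1+\xi)^2}{1-2\xi}\sqrt n\le(1+\eps)\sqrt n ~.
\]
We have $\beta\le\gamma((1-\xi)K)/\gamma(K)$, so $\beta^t\le\exp(-\xi^2n/2)$ by (\ref{eq:growth}) and (\ref{eq:input}). The lower bound on $m$ now gives $\lambda^n\beta^m\le e^{-4n}$. The probability of failure is at most $(45ne^{54-3n})^{1/2}\le e^{-n}$.\qedhere
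\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
Use Proposition \ref{prop:random} with $m=2t$, $a=b=\sqrt2$, $\rho=\tau=1$, $\xi=2$ and a large universal constant $\lambda$. By (\ref{eq:growth}) and (\ref{eq:input}),
\[
\beta^t\le\Big(\frac{\gamma(3K/\lambda)}{\gamma(K)}\Big)^t\le\Big(\frac{3e}\lambda\Big)^n ~,\qquad\text{so that}\qquad\lambda^n\beta^m\le\Big(\frac{9e^2}\lambda\Big)^n ~.
\]
Hence for each $J\subset\{1,\ldots,4t\}$ with $|J|=2t$, the body $\bigcap_{i\in J}U_i^{-1}K$ has radius at most $C_1\sqrt n$, outside an event of probability $e^{-4n}$. There are at most $2^{4n}$ sets $J$, so this holds for all of them with probability at least $1-e^{-n}$. In that case, for each unit vector $x$, fewer than $2t$ indices satisfy $\|U_ix\|_K<1/(C_1\sqrt n)$. This proves the first assertion. The second is the first one applied to the polar body.
\end{proof}

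For sections we use Gordon's comparison theorem \cite{Gordon85,Gordon88}, in a standard way.

\begin{thm*}[Gordon]
Let $G$ be a $p\times q$ matrix, and let $g_0\in\R$, $g_1\in\R^p$, $g_2\in\R^q$, all with independent standard Gaussian entries. For any continuous $\phi$ on $S^{q-1}\times S^{p-1}$ and any $v\in\R$:
\[
\P\Big(\min_x\max_y\big(\ip{Gx,y}+g_0+\phi(x,y)\big)\ge v\Big)\ge
\P\Big(\min_x\max_y\big(\ip{g_1,y}+\ip{g_2,x}+\phi(x,y)\big)\ge v\Big) ~.
\]
\end{thm*}

\begin{lem}\label{lem:gordon}
Let $L\subset\R^n$ be a symmetric convex body, $G$ an $n\times j$ standard Gaussian matrix, and $u>0$.
\begin{enumerate}
\item If $\sqrt{\delta(L)}-\sqrt j>1+3u$, then $G(S^{j-1})\cap L=\emptyset$ with probability at least $1-3e^{-u^2/2}$.
\item With probability at least $1-3e^{-u^2/2}$, all $y\in S^{n-1}$ satisfy
\[
|G^Ty|+h_L(y)\ge\sqrt j-\sqrt{\delta(L)}-1-3u ~.
\]
\end{enumerate}
\end{lem}
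\begin{proof}
Let $g'$ be a standard Gaussian vector in $\R^j$. The functions $\dist(g,L)$ and $|g'|$ are $1$-Lipschitz. By the Gaussian Poincar\'e inequality, their means lie in $[\sqrt{\delta(L)}-1,\sqrt{\delta(L)}]$ and $[\sqrt j-1,\sqrt j]$ respectively. Each of them, and also $g_0$, deviates from its mean by more than $u$ in a given direction with probability at most $e^{-u^2/2}$.

Put $H=\max_{|y|=1}(\ip{g,y}-h_L(y))$, so that $\max(H,0)=\dist(g,L)$. For the first assertion, apply Gordon's theorem to $G$ with $\phi=-h_L(y)$. The comparison variable is $H-|g'|$, and we conclude that $\max_y(\ip{Gx,y}-h_L(y))>0$ for all unit $x$. For the second, apply it to $G^T$, minimizing over $y\in S^{n-1}$, with $\phi=h_L(y)$. The comparison variable is now $|g'|-H\ge|g'|-\dist(g,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\hfill
\begin{enumerate}
\item Let $L=(\eps/4)K$ and $u=(\eps/16)\sqrt{n/t}$. We may assume that $u\ge2$, since otherwise the probability bound is vacuous. By (\ref{eq:input}), $\delta(L)\ge(1-\eps/2)n/t$, and so $\sqrt{\delta(L)}-\sqrt k\ge4u>1+3u$.

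Realize $E$ as the range of an $n\times k$ standard Gaussian matrix $G$. Its operator norm is at most $3\sqrt n$ with probability at least $1-e^{-n/2}$. If in addition $G(S^{k-1})$ misses $L$, then $L\cap E\subset G(B_2^k)\subset3\sqrt nB_2^n$. The first part of Lemma \ref{lem:gordon} completes the proof.

\item Rescale so that $D=\sqrt n$. Let $L=s_0K$ with $s_0=c_1\eps^{3/2}$, where $c_1$ is small. We claim that
\begin{equation}\label{eq:claim}
\delta(L)\ge(1-\eps/4)k ~.
\end{equation}
Granting this, Lemma \ref{lem:maps} gives $m\,\kappa(sK)\ge m\,\delta(sK)\ge m\,\delta(L)\ge(1+\eps/2)n$ for $s\le s_0$. As $2\le m\le2n$, the assertion follows from Lemma \ref{lem:threshold}.

Suppose that (\ref{eq:claim}) fails. Let $j=\lfloor(1-\eps/8)k\rfloor\le k-1$, so that $\sqrt j-\sqrt{\delta(L)}\ge\eps\sqrt k/24$. Let $G$ be an $n\times j$ standard Gaussian matrix independent of $g$, and let $\Pi$ be the orthogonal projection onto $\ker G^T$. Its rank is $n-j\ge\eps n/8$. By the second part of Lemma \ref{lem:gordon} with $u=3$, and since $k\ge C\eps^{-2}$, with probability at least $0.9$:
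\[
\Pi L\supset\frac{\eps\sqrt k}{48}\,\Pi B_2^n ~.
\]
Each of the events $\dist(g,L)\le4\sqrt k$ and $|\Pi g|\ge c\sqrt{\eps n}$ also has probability at least $0.9$. When all three occur, $\Pi g\in(1+192/\eps)\Pi L$, so some $z\in L$ satisfies $\Pi z=(\eps/193)\Pi g$. This $z$ has norm at least $c_2\eps^{3/2}\sqrt n$. It lies in the span $E'$ of $g$ and the columns of $G$.

Choosing $c_1<c_2$, we get $R(K\cap E')>\sqrt n$ with probability at least $0.7$. But $E'$ is a uniformly distributed subspace of dimension $j+1\le k$, so it can be coupled to lie inside $E$. This contradicts the hypothesis, and proves (\ref{eq:claim}).\qedhere
\end{enumerate}
\end{proof}

\end{document}
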